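\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}
\title{Quadruple Crossing Number and Quantum Invariants of Knots and Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadruple crossing number $q(K)$ is the fewest crossings in a projection of $K$ in which four strands meet at every crossing. Adams showed that the span of the bracket polynomial is at most $16q(K)$. We extend this to the quantum invariant $J_\lambda$ of any irreducible representation of any simple Lie algebra, proving that $\spn J_\lambda(K)\le 8(\lambda,\lambda+\rho)q(K)$, and we determine all cases of equality. The constant is best possible for every self-dual representation. We use the bound to find the quadruple crossing numbers of infinitely many cables of every adequate knot.
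\end{abstract}

\maketitle

\section{Introduction}

Projections in which $n$ strands pass through each singular point were introduced in \cite{A1}. The fewest such points needed for a link $K$ is denoted $c_n(K)$, and we write $c(K)=c_2(K)$ and $q(K)=c_4(K)$. Throughout, $K$ is an oriented knot or non-splittable link. By the theorem of Kauffman, Murasugi and Thistlethwaite \cite{Ka,Mu,Th},
\begin{equation}\label{kmt}
\spn\langle K\rangle\le 4c(K),\quad\text{with equality if and only if $K$ is alternating.}
\end{equation}
The main theorem of Adams \cite{A2} is that $\spn\langle K\rangle\le 16q(K)$. So although a quadruple crossing resolves into six double crossings, it contributes no more to the span than four of them do. In particular, $q(K)\ge c(K)/4$ for alternating $K$.

Later work has varied $n$. In \cite{AC} it was shown that $\spn\langle K\rangle\le(\lfloor n^2/2\rfloor+4n-8)c_n(K)$ for $n\geq3$. Ito \cite{I} proved that the arc index is at most $(2n-4)c_n(K)+2$ for $n\ge3$, which bounds the $a$-span of the Kauffman polynomial. For $n=4$, the first result is again Adams's inequality, and both give $q(K)\ge c(K)/4$ for alternating links.

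Here we show that the ratio of four to one holds for quantum invariants in general. Let $\mathfrak g$ be a complex simple Lie algebra, with short roots of squared length $2$ and with $\rho$ half the sum of the positive roots. For a dominant integral weight $\lambda$, let $J_\lambda(K)$ be the Reshetikhin--Turaev invariant of $K$ colored by the irreducible $U_v(\mathfrak g)$-module $V_\lambda$, normalized to be $1$ on the unknot. Spans are measured in the variable $v$. Our main result, Theorem \ref{main}, is that
\[
\spn J_\lambda(K)\le 8(\lambda,\lambda+\rho)\,q(K).
\]
For $\mathfrak{sl}_2$ and the module of dimension $N+1$, this is the bound $\spn J_N(K)\le4N(N+1)q(K)$ on the colored Jones polynomial. Since $v=A^{2}$, the case $N=1$ is Adams's theorem. We also find all cases of equality, which \cite{A2} leaves undetermined for the bracket polynomial. For $\lambda\ne0$ and $K$ nontrivial, equality holds exactly when $V_\lambda$ is self-dual and $K$ is an alternating link built from two explicit patterns of four crossings. Every $V_\lambda$ is self-dual unless $\mathfrak g$ has type $A_m$ with $m\ge2$, $D_{2m+1}$ or $E_6$. We do not determine the best constant for modules that are not self-dual, and we do not treat $n\ge5$.

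In Section 2, we give moves that simplify a quadruple crossing whose removal disconnects the projection. This section makes no use of quantum invariants.

In Section 3, we set up our substitute for the state sum of \cite{A2}. When $v$ is a positive real number, a tangle is an operator between Hilbert spaces, and we estimate the norms of these operators as $v\to\infty$ and $v\to0$. Unitarity was used by Jones \cite{J} to bound the values of his polynomial at roots of unity; we use it to bound degrees.

In Section 4, we prove the main theorem by slicing a projection in the manner of No, Oh and Yoo \cite{NOY}. Such slicings were applied to multi-crossings in \cite{I}. On the way we need a version of \eqref{kmt} for $J_\lambda$. For degree bounds in terms of double crossings, see \cite{Le2} for the colored Jones polynomial and \cite{V} for the colored HOMFLY polynomial.

In Section 5, we extend the inequality $q(K)\ge c(K)/4$ to adequate links and compute quadruple crossing numbers of cables.

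\section{Moves to simplify quadruple crossings}

Projections are drawn on the sphere. A \emph{mixed projection} $P$ of $K$ may have both double and quadruple crossings. Its \emph{weight} $w(P)$ counts each double crossing once and each quadruple crossing four times. It is connected, because $K$ is non-splittable. It is \emph{prime} if no circle that meets it transversely in just two points, neither of them a crossing, has crossings on both sides.

We read braid words from bottom to top, and in $\sigma_i$ the strand that starts on the left passes over. Let $\Delta_k$ be the positive half twist on $k$ strands, let $\Delta=\Delta_4$, and let $\beta^\dagger$ be the word $\beta$ written backwards. The strands of a quadruple crossing have heights $1,2,3,4$, with $1$ on top. All ways of pulling them apart that respect the heights give the same tangle.

\begin{lemma}\label{braid}
Take four consecutive ends of a quadruple crossing as its lower ends. Then the crossing is the braid $(u^\dagger u)^{-1}\Delta$, where $u$ is a positive permutation braid whose length is the number of inversions in the sequence of heights, read from left to right. All $24$ such $u$ occur.
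\end{lemma}

\begin{proof}
First sort the strands into the order $1234$. This uses a negative permutation braid $u^{-1}$. Then apply $\Delta$ to reach the order $4321$, and use a second negative permutation braid to reach the reverse of the original order. Moving this last braid past $\Delta$ gives $u^{-1}u_1^{-1}\Delta$ for a positive permutation braid $u_1$. The whole braid has the same permutation as $\Delta$, so $u_1=u^\dagger$.
\end{proof}

Suppose an annulus meets a projection in a $4$-braid running from one boundary circle to the other. We call the annulus a \emph{4-set} if the braid is
\[
\sigma_i^{\pm4}\qquad\text{or}\qquad(\sigma_i\sigma_2^{-2}\sigma_j)^{\pm1},\qquad i,j\in\{1,3\}.
\]
If the disk on one side contains only two nested arcs, then the disk and annulus together contain a row of four crossings or the rational tangle $3\,1$. These tangles are used as 4-sets in \cite{A2}. We allow any tangle in the disk. An ordinary projection is \emph{divided into 4-sets} if its crossings all lie in pairwise disjoint 4-sets.

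Let $x$ be a crossing of $P$. The components of $P-\{x\}$ divide the ends at $x$ into \emph{classes}. Each class has even size, and no two classes interlace around $x$. A double crossing with two classes is nugatory. A \emph{monogon} at $x$ is an edge joining two adjacent ends. We call a quadruple crossing
\begin{itemize}
\item \emph{slack} if it has a monogon that does not join the top strand to the bottom strand;
\item \emph{balanced} if some four consecutive ends form a union of classes;
\item \emph{firm} if it is not slack and the ends that are not on monogons form a single class.
\end{itemize}
If $x$ is balanced, there is a circle that meets $P$ only at $x$ and has four ends on each side. A thin annulus around this circle meets $P$ in the braid of Lemma \ref{braid}. By a \emph{rotation} of a tangle with four ends, we mean the identity or a rotation by $\pi$ about one of the three usual axes.

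\begin{lemma}\label{balanced}
A balanced crossing can be replaced within its annulus by at most two double crossings or by a 4-set, after a rotation of the tangle on one side. The 4-set can be taken to be $\sigma_1^{\pm4}$ or $(\sigma_1\sigma_2^{-2}\sigma_3)^{\pm1}$. Conversely, any 4-set can be replaced in this way by one quadruple crossing.
\end{lemma}

\begin{proof}
We use the standard calculus of flypes \cite{Co}. Let $W$ be the tangle on one side, with its ends at the corners of a square. Then $\sigma_1$ and $\sigma_3$ add crossings on opposite sides of $W$. A flype carries a crossing to the opposite side while rotating $W$. Hence the braid group acts on tangles modulo isotopy and rotation, and $\sigma_1$ and $\sigma_3$ act equally. The braid $\Delta$ only turns $W$ over, so it acts trivially. The action thus factors through
\[
G=\langle a,b\mid aba=bab,\ (aba)^2=1\rangle,\qquad \sigma_1,\sigma_3\mapsto a,\quad\sigma_2\mapsto b.
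\]
So if $\beta$ and $\beta'$ have the same image in $G$, then $W\beta$ is isotopic to a rotation of $W\beta'$. Flyping the crossings of $\beta'$ back into place, from the outermost inward, turns this into $W'\beta'$ for a rotation $W'$ of $W$.

It remains to find the image of $(u^\dagger u)^{-1}\Delta$. Taking the mirror image of the crossing changes $k$ inversions into $6-k$, so we may suppose $u$ has length at most $3$. The images of these braids are as follows.
\[
\begin{array}{c|ccccccccc}
u&1&a&b&a^2&ab&ba&aba&a^2b&ba^2\\ \hline
u^\dagger u&1&a^2&b^2&a^4&a^{-2}&b^{-2}&1&a^{-1}b^2a^{-1}&ab^{-2}a
\end{array}
\]
Here $ba^2b=a^{-2}$ and $ab^2a=b^{-2}$ follow from $(aba)^2=(bab)^2=1$. Also, $s=aba$ satisfies $sas=b$, so $ba^4b=a^{-1}sa^2sa^{-1}=a^{-1}b^2a^{-1}$. Thus the images of quadruple crossings are exactly $1$, $a^{\pm2}$, $b^{\pm2}$, $a^{\pm4}$ and $(ab^{-2}a)^{\pm1}$, which proves both directions.
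\end{proof}

Two more tangles will be needed. A \emph{hook} is a $3$-braid $\sigma_1^{\pm1}(\sigma_2\sigma_1^2\sigma_2)^{\pm1}$, with independent signs. A \emph{ring} is a $2$-braid $\sigma_1^{\pm1}$ together with a circle encircling its two strands. We keep these names when ends are bent from the top of the tangle to the bottom or back.

\begin{lemma}\label{monogon}
A slack crossing can be replaced by three double crossings. A firm crossing together with its monogons is a quadruple crossing, a hook or a ring.
\end{lemma}

\begin{proof}
Given a monogon, pull the crossing apart so that the two strands it joins run side by side and cross next to the monogon. Untwist this crossing. The two strands now form a finger that passes across the other two strands, and we may choose which of them is nearer to its tip. There are five double crossings. In the slack case, one of the other two strands is not between the two sides of the finger in height. Put that strand nearer to the tip and remove two crossings by a type II Reidemeister move.

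Otherwise the finger goes over both strands and returns under both, which is a hook. A second monogon joining the top and bottom strands must use their two remaining ends, and it closes the finger into a ring.
\end{proof}

\begin{lemma}\label{three}
In a prime mixed projection, every quadruple crossing is slack, balanced or firm.
\end{lemma}

\begin{proof}
Suppose $x$ is neither slack nor balanced and has more than one class. Since classes do not interlace, at least two of them consist of consecutive ends, and neither has size four. By primeness, a class of two consecutive ends comes from a monogon. So if there is a class of size six, $x$ is firm. Otherwise there are two monogons. Both join the top and bottom strands, so we can number the ends cyclically so that the monogons use $\{1,2\}$ and $\{5,6\}$. If the other four ends formed the classes $\{3,4\},\{7,8\}$ or the classes $\{4,7\},\{3,8\}$, then $x$ would be balanced. So they form one class.
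\end{proof}

\section{Norms of crossings}

Fix $\mathfrak g$ and $\lambda$. For a dominant weight $\mu$, put $h(\mu)=2(\mu,\rho)$ and $C(\mu)=|\mu|^2+h(\mu)$, and set
\[
\ell=|\lambda|^2,\qquad r=h(\lambda),\qquad \kappa=2\ell+r=2(\lambda,\lambda+\rho).
\]
Neither $|\mu|$ nor $h(\mu)$ changes when $V_\mu$ is replaced by its dual. If $V_\nu$ occurs in $V_\mu\otimes V_{\mu'}$, then $\nu-\mu$ is a weight of $V_{\mu'}$, so
\begin{equation}\label{triangle}
\bigl|\,|\nu|-|\mu|\,\bigr|\le|\mu'|,\qquad |h(\nu)-h(\mu)|\le h(\mu').
\end{equation}
The quantum dimension of $V_\mu$ is $d_\mu=\sum v^{2(\xi,\rho)}$, summed over the weights $\xi$ of $V_\mu$ with multiplicity. Its extreme terms are $v^{\pm h(\mu)}$, and $d_\mu\ge1$ for $v>0$. We write $d=d_\lambda$.

Let $Z(T)$ be the module map that the Reshetikhin--Turaev functor assigns to an oriented tangle diagram $T$, colored by $V_\lambda$ and given the blackboard framing. We use the following standard facts. For the first three, see \cite{RT,Tu,Le1}, and for the fourth, see \cite[Chapter 2]{NT}.

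\begin{enumerate}
\item[(F1)] For a link, $J_\lambda=Z/d$ is a nonzero Laurent polynomial in a fractional power of $v$. It is multiplicative under connected sum. A change of framing multiplies $Z$ by a power of $v$, and taking the mirror image replaces $v$ by $v^{-1}$.
\item[(F2)] Closing up a tangle takes the quantum trace $\Tr f=\sum_\mu d_\mu\operatorname{tr}f_\mu$, where $f_\mu$ is the action of $f$ on the multiplicity space of $V_\mu$.
\item[(F3)] The full twist $\Delta_k^2$ acts on each copy of $V_\nu$ by $v^{C(\nu)-kC(\lambda)}$. An encircling circle acts on each copy of $V_\mu$ by $\chi_\mu=\sum v^{\pm2(\xi,\mu+\rho)}$, summed over the weights of $V_\lambda$, where the sign depends on the orientation of the circle.
\item[(F4)] For real $v>0$, the modules are Hilbert spaces and form a $C^*$-tensor category, in which the universal $R$-matrix satisfies $\mathcal R^*=\mathcal R_{21}$ and caps are adjoint to cups. Thus $Z(T)^*=Z(T^\dagger)$, where $T^\dagger$ is $T$ rotated by $\pi$ about a horizontal line in the projection plane, with orientations reversed.
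\end{enumerate}
Note that the adjoint of a braid is the reversed word $\beta^\dagger$, and not $\beta^{-1}$. Note also that $\spn J_\lambda=\spn Z-2r$.

For a positive function $f$ of $v$, define
\[
\spn f=\limsup_{v\to\infty}\frac{\log\bigl(f(v)f(v^{-1})\bigr)}{\log v}.
\]
This is monotone in $f$, subadditive on products, and unchanged when $f$ is multiplied by a power of $v$. On the absolute value of a Laurent polynomial it is the usual span.

Let $\|T\|$ be the operator norm of $Z(T)$, and define $\|T\|_2$ by $\|T\|_2^2=\Tr\bigl(Z(T)^*Z(T)\bigr)$. This trace is the invariant of the link obtained by gluing $T$ to $T^\dagger$, so it does not change when ends of $T$ are bent up or down. Since $d_\mu\ge1$, and by Schur's lemma,
\begin{equation}\label{norms}
\|T\|\le\|T\|_2,\qquad\text{and}\qquad \|T\|=d^{-1/2}\|T\|_2\ \text{ if $T$ has just one lower end or just one upper end.}
\end{equation}
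In the next two proofs, $V_\mu$ denotes a summand of the tensor product of the modules on two strands. By \eqref{triangle}, we have $|\mu|\le2|\lambda|$, $h(\mu)\le2r$ and $0\le C(\mu)\le2\kappa$.

\begin{lemma}\label{double}
A double crossing $X$ satisfies $\spn\|X\|_2\le\kappa+r$, with strict inequality if $V_\lambda$ is not self-dual. If $X$ has both upper and lower ends, then $\spn\|X\|\le\kappa$.
\end{lemma}

\begin{proof}
Up to mirror image and a power of $v$, we have $\|X\|_2^2=\sum d_\mu v^{C(\mu)}$. The exponents in a term run from $|\mu|^2\ge0$ to $|\mu|^2+2h(\mu)\le4\ell+4r=2(\kappa+r)$. The lower limit is reached only if the modules on the two strands are dual, and the upper limit only if they are isomorphic. This proves the first statement.

If $X$ has one or three lower ends, the second statement follows from \eqref{norms}, since $\spn d=2r$. If it has two, then up to a common power of $v$ the singular values of $Z(X)$ are $v^{\pm C(\mu)/2}$, with a fixed sign. So again $\spn\|X\|\le\kappa$.
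\end{proof}

For quadruple crossings the extra term $r$ does not appear. This is what will allow us to settle the case of equality.

\begin{lemma}\label{quad}
If $T$ is a quadruple crossing, a hook or a ring, with any orientations, then $\spn\|T\|_2\le4\kappa$.
\end{lemma}

\begin{proof}
We may bend ends and take mirror images. So the heights of a quadruple crossing may be taken to be $1234$, $2134$, $1324$ or $1243$, and by Lemma \ref{braid} the crossing is $\Delta$ or $\sigma_i^{-2}\Delta$. Then $\|T\|_2^2$ is the quantum trace of $\Delta^2$ or of $\Delta^2\sigma_i^{-4}$. For a hook, since $\sigma_2\sigma_1^2\sigma_2=\Delta_3^2\sigma_1^{-2}$, we obtain the quantum trace of $\Delta_3^4\sigma_1^{-2}$ or of $\Delta_3^4\sigma_1^{-6}$.

Decompose the two strands twisted by $\sigma_i$ into modules $V_\mu$, and then decompose the product with the other strands into modules $V_\nu$. By (F2) and (F3), up to a power of $v$, the polynomial $\|T\|_2^2$ is a sum of terms of the form shown below. We claim that their exponents lie in the stated intervals. Each interval has length $8\kappa$, so this will prove the lemma.
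\[
\begin{array}{clll}
&\text{trace of}&\text{terms}&\text{exponents}\\ \hline
(1)&\Delta^2&d_\nu v^{C(\nu)}&[0,8\kappa]\\
(2)&\Delta^2\sigma_i^{-4}&d_\nu v^{C(\nu)-2C(\mu)}&[-4\kappa,4\kappa]\\
(3)&\Delta_3^4\sigma_1^{-2}&d_\nu v^{2C(\nu)-C(\mu)}&[-\kappa,7\kappa]\\
(4)&\Delta_3^4\sigma_1^{-6}&d_\nu v^{2C(\nu)-3C(\mu)}&[-5\kappa,3\kappa]\\
(5)&\text{two rings}&d_\mu v^{C(\mu)}\chi_\mu^2&[-2\kappa,6\kappa]
\end{array}
\]
We use \eqref{triangle} throughout. In (1), the exponents lie between $|\nu|^2\geq 0$ and $|\nu|^2+2h(\nu)\le16\ell+8r$.

In (2), they are at least $-2C(\mu)\ge-4\kappa$. Since $|\nu|^2\le(|\mu|+2|\lambda|)^2\le2|\mu|^2+8\ell$, they are at most
\[
|\nu|^2-2|\mu|^2+2h(\nu)-2h(\mu)\le8\ell+4r.
\]

In (3), we have $|\mu|^2\le(|\nu|+|\lambda|)^2\le2|\nu|^2+2\ell$. So the exponents are at least $2|\nu|^2-|\mu|^2+h(\nu)-h(\mu)\ge-2\ell-r$. They are at most
\[
2|\nu|^2-|\mu|^2+3h(\nu)-h(\mu)\le|\mu|^2+4|\mu||\lambda|+2\ell+2h(\mu)+3r\le14\ell+7r.
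\]

In (4), the lower bound follows from that in (3) by subtracting $2C(\mu)\le4\kappa$. The exponents are at most
\[
2(|\mu|+|\lambda|)^2-3|\mu|^2+3h(\nu)-3h(\mu)\le 6\ell-(|\mu|-2|\lambda|)^2+3r\le3\kappa.
\]

In (5), the exponents of $\chi_\mu$ have absolute value at most $2|\lambda||\mu|+r$. So those of the term are at least $|\mu|^2-4|\lambda||\mu|-2r\ge-4\ell-2r$ and at most $|\mu|^2+2h(\mu)+4|\lambda||\mu|+2r\le12\ell+6r$.
\end{proof}

\section{Quadruple crossing number and quantum invariants}

We use the following result of No, Oh and Yoo \cite[Theorem 1 and its proof]{NOY}. A connected plane graph with no loops and no cut vertices can be isotoped so that its vertices are at distinct heights, its edges are monotone, and each vertex other than the lowest and the highest has both an edge going down and an edge going up. The lowest vertex may be any vertex on the unbounded face. On the sphere it may therefore be any vertex. We call such a position a \emph{leveling}.

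\begin{lemma}\label{sweep}
Let $P$ be a mixed projection of $K$ with no nugatory double crossings, in which every quadruple crossing is firm. Then $\spn J_\lambda(K)\le\kappa w(P)$. If $P$ has a quadruple crossing, then $\spn J_\lambda(K)\le\kappa w(P)-r$.
\end{lemma}

\begin{proof}
We may assume $P$ has a crossing. Treat each crossing $x$, together with its monogons, as one vertex containing a tangle $T_x$. The ends at each vertex form a single class of size at least four, so the resulting graph has no loops and no cut vertices. Choose a leveling, with a quadruple crossing as its lowest vertex if there is one. Then $Z(P)$ is a composition of maps $1\otimes Z(T_x)\otimes1$, one for each $x$. Hence $|Z(P)|\le\prod_x\|T_x\|$ for all $v>0$, and
\[
\spn J_\lambda(K)\le\sum_x\spn\|T_x\|-2r.
\]
By \eqref{norms} and Lemmas \ref{monogon} and \ref{quad}, a quadruple crossing contributes at most $4\kappa$ wherever it lies. By Lemma \ref{double}, a double crossing contributes at most $\kappa+r$ if it is lowest or highest, and at most $\kappa$ otherwise.
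\end{proof}

\begin{thm}\label{mixed}
Every mixed projection $P$ of $K$ satisfies $\spn J_\lambda(K)\le\kappa w(P)$.
\end{thm}

\begin{proof}
Use induction on the weight and, for a fixed weight, on the number of quadruple crossings. If $P$ is not prime, it is a connected sum of two projections of smaller weight. These represent non-splittable links, and both sides of the inequality are additive. A nugatory double crossing can be untwisted. If there is a slack or balanced crossing, Lemma \ref{monogon} or Lemma \ref{balanced} removes it without increasing the weight. By Lemma \ref{three}, the only remaining case is that of Lemma \ref{sweep}.
\end{proof}

We next consider equality for ordinary projections.

\begin{lemma}\label{equal}
Let $\lambda\ne0$, and let $D$ be an ordinary projection of $K$ with $c\ge1$ crossings. Then $\spn J_\lambda(K)=\kappa c$ if and only if $V_\lambda$ is self-dual and $\spn\langle K\rangle=4c$.
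\end{lemma}

\begin{proof}
If $D$ has a nugatory crossing, both equalities fail. So assume it has none, and fix a leveling. If $V_\lambda$ is not self-dual, the lowest crossing contributes less than $\kappa+r$ in the proof of Lemma \ref{sweep}, and so $\spn J_\lambda(K)<\kappa c$. Assume then that $V=V_\lambda$ is self-dual. We show that the equality $\spn J_\lambda(K)=\kappa c$ is equivalent to a condition on $D$ that does not involve $\mathfrak g$ or $\lambda$. The lemma then follows by comparison with the two-dimensional module of $\mathfrak{sl}_2$.

Identify $V^*$ with $V$ by a unitary module map. Let $R$ be the braiding of $V\otimes V$, let $\Pi$ be the orthogonal projection onto $V_{2\lambda}$, and let $\eta$ be a unit invariant vector. Both $V_{2\lambda}$ and the trivial module have multiplicity one. We ignore scalars of absolute value one, so every cup is $d^{1/2}\eta$ and every cap is $d^{1/2}\eta^*$. The eigenvalues of $R$ on the copies of $V_\mu$ are $\pm v^{C(\mu)/2-\ell-r}$. Moreover $C(\mu)=2\kappa$ only for $\mu=2\lambda$, and $C(\mu)=0$ only for $\mu=0$. Hence, in operator norm as $v\to\infty$,
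\begin{equation}\label{limits}
v^{-\ell}R=\pm\Pi+o(1),\qquad v^{-\ell-r}R^{-1}=\pm\eta\eta^*+o(1).
\end{equation}

A crossing with two lower ends is $R$ or $R^{-1}$. Any other crossing, whichever strand is on top, can be drawn using $R$. This takes one cup or cap if it has one or three lower ends, and two cups or caps if it is lowest or highest. Divide each cup and cap by $d^{1/2}$, each $R$ by $v^\ell$ and each $R^{-1}$ by $v^{\ell+r}$. For $v\geq1$, this writes $Z(D)$ as a scalar $v^e(1+o(1))$ times a composition of maps of norm at most one, where
\[
e=\ell c+r\,\#\{\text{factors }R^{-1}\}+\tfrac r2\,\#\{\text{cups and caps}\}.
\]
Let $\bar e$ be the corresponding number for the mirror image of $D$. If $m$ crossings have two lower ends, then the two diagrams have $m$ factors $R^{-1}$ between them, and each has $c+2-m$ cups and caps. So $e+\bar e=\kappa c+2r$. Therefore $\spn J_\lambda(K)=\kappa c$ exactly when neither of the two normalized compositions tends to zero.

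Smooth each $R$ into two vertical strands and each $R^{-1}$ into a cap followed by a cup. Below any level, the smoothed diagram determines a crossingless matching $M$ of the points on that level. Let $\eta_M$ be the unit vector with one copy of $\eta$ for each arc of $M$. Consider two adjacent points, and let $\eta^*$ and $\Pi$ act at those points.
\begin{itemize}
\item If they are matched to each other, then $\eta^*\eta_M$ is the unit vector of the remaining matching, and $\Pi\eta_M=0$.
\item If they are not, then straightening a zigzag gives $\|\eta^*\eta_M\|=1/d\to0$. Gluing $M$ to its reflection with $\Pi$ in between gives $\|\Pi\eta_M\|^2=\Tr\Pi/d^2=d_{2\lambda}/d^2\to1$. So $\Pi\eta_M=\eta_M+o(1)$.
\end{itemize}
Now move up the diagram, using \eqref{limits}. The normalized vector remains $\eta_M+o(1)$ as long as each cap of the smoothed diagram joins matched points and each $R$ is applied to points not matched to each other. At the first violation it becomes $o(1)$, and it stays so. Whether a violation occurs depends only on the diagram.
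\end{proof}

\begin{thm}\label{main}
For every complex simple Lie algebra, every dominant integral weight $\lambda$, and every knot or non-splittable link $K$,
\[
\spn J_\lambda(K)\le8(\lambda,\lambda+\rho)\,q(K).
\]
If $\lambda\ne0$ and $K$ is nontrivial, then equality holds if and only if $V_\lambda$ is self-dual and $K$ is a connected sum of one or more alternating links, each of which has a minimal crossing projection that is divided into 4-sets.
\end{thm}

\begin{proof}
Since $4\kappa=8(\lambda,\lambda+\rho)$, the inequality is a case of Theorem \ref{mixed}.

Suppose that $V_\lambda$ is self-dual and that $K$ has summands $K_i$ as described. By \eqref{kmt} and Lemma \ref{equal}, $\spn J_\lambda(K_i)=\kappa c(K_i)$. Rotations take 4-sets to 4-sets, so Lemma \ref{balanced} can be applied to the 4-sets one after another. This gives $4q(K_i)\le c(K_i)$. Hence $\spn J_\lambda(K)\ge4\kappa\sum q(K_i)\ge4\kappa q(K)$.

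Conversely, suppose that $\spn J_\lambda(K)=\kappa w(P)$ for a quadruple crossing projection $P$. By Theorem \ref{mixed}, the same equality holds for each prime summand of $P$, so we may assume $P$ is prime. By the same theorem, no sequence of moves can lower the weight. So no crossing of $P$ is slack, and by Lemma \ref{three} each one is balanced or firm.

The circles through the balanced crossings can be chosen disjoint. Indeed, each is a chord of a face of $P$, and the ends of two such chords cannot interlace, as the two circles would then cross exactly once. Take disjoint annuli around these circles, and apply Lemma \ref{balanced} to each in turn. The weight cannot drop, so each produces a 4-set $\sigma_1^{\pm4}$ or $(\sigma_1\sigma_2^{-2}\sigma_3)^{\pm1}$.

We claim that each replacement preserves the classes at the remaining quadruple crossings. Let $x$ be the crossing being replaced, and let $W$ be the tangle on either side of its annulus, with ends numbered $1,2,3,4$ as in the braid. The projection of $W$ together with $x$ is connected. It is enough to show that $W$ together with the new 4-set is connected too. This is clear for $(\sigma_1\sigma_2^{-2}\sigma_3)^{\pm1}$. For $\sigma_1^{\pm4}$, it can fail only if the projection of $W$ has two components, with ends $\{1,2\}$ and $\{3,4\}$. This pairing is unaffected by rotations. Then $x$ has two neighboring classes, each consisting of two consecutive ends. By induction these were already classes in $P$, where they came from monogons because $P$ is prime. Two neighboring monogons cannot both join the top and bottom strands, so $x$ was slack. This contradiction proves the claim.

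Thus firm crossings remain firm. We end with a mixed projection $P'$ of weight $w(P)$, whose double crossings lie in disjoint 4-sets and whose quadruple crossings are firm. It has no nugatory double crossing, again because the weight cannot drop. Since $r>0$, Lemma \ref{sweep} shows that $P'$ has no quadruple crossing. By Lemma \ref{equal}, $V_\lambda$ is self-dual and $\spn\langle K\rangle=4w(P')$. By \eqref{kmt}, $P'$ is a minimal crossing projection and $K$ is alternating.
\end{proof}

In particular, for each self-dual $V_\lambda$ equality is attained at every value of $q$, by the $(2,4q)$-torus link. It is also attained by knots, such as the rational knot $4\,4$.

\begin{corollary}
If $K$ is not alternating, then $\spn\langle K\rangle\le16q(K)-4$. This bound is attained.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the span is less than $16q(K)$, and it is divisible by $4$. The standard projection of the pretzel link $(4,4,-4,-4)$ is adequate, with $16$ crossings and $8$ circles in each extreme state. So this link has crossing number $16$ and span $60$ (see \cite{LT}), and it is not alternating. The projection is divided into four 4-sets, so $q=4$.
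\end{proof}

\section{Quadruple crossing number of adequate links and cables}

In this section $\mathfrak g=\mathfrak{sl}_2$, and $Z_N$ denotes the invariant $Z$ for the module of dimension $N+1$. By Theorem \ref{main},
\begin{equation}\label{colored}
\spn Z_N(K)\le4N(N+1)q(K)+2N.
\end{equation}
Letting $N$ grow gives bounds that the bracket polynomial does not. For ordinary crossing numbers of satellites, this idea is used by Kalfagianni and Lee \cite{KL}.

Recall that a projection is \emph{adequate} if, in each of the all-$A$ and all-$B$ states, the two arcs at every crossing lie on different circles. An adequate projection $D$ has the minimal number $c$ of crossings. The highest and lowest exponents of $Z_N(D)$ are
\begin{equation}\label{degrees}
\tfrac12cN^2+sN\qquad\text{and}\qquad-\tfrac12cN^2-s'N,
\end{equation}
where $s$ and $s'$ are the numbers of circles in these two states (see \cite{LT,KL}). We have $s+s'\le c+2$. When $c>0$, adequacy gives $s,s'\ge2$, and so $s,s'\le c$.

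\begin{corollary}
Every adequate knot or non-splittable adequate link satisfies $q(K)\ge c(K)/4$.
\end{corollary}

\begin{proof}
Compare the coefficients of $N^2$ in \eqref{colored} and \eqref{degrees}.
\end{proof}

\begin{corollary}
Let $D$ be an adequate projection of a nontrivial knot, with $c$ crossings and writhe $\omega$. Let $K_t$ be the $(2,2\omega+t)$-cable of this knot.
\begin{enumerate}
\item If $|t|>2c$, then $q(K_t)=c+\left\lceil\frac{|t|-2c}{4}\right\rceil$.
\item If $|t|\le2c$ and $t$ is even, then $q(K_t)=c$.
\item If $|t|\le2c$ and $t$ is odd, then $q(K_t)$ is $c$ or $c+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
The link $K_t$ is the boundary of a flat band along $D$ with $t$ half twists inserted. A crossing of two bands, with one half twist of either sign in each band, can be drawn as one quadruple crossing. So $c$ quadruple crossings account for the crossings of $D$ and for any even number of half twists between $-2c$ and $2c$. A row of at most four further half twists can be turned into one quadruple crossing \cite[Section 4]{A2}. This gives the upper bounds.

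For the lower bounds, we may take the mirror image and assume $t\ge0$. The braiding acts on the summand $V_{2k}$ of $V_N\otimes V_N$ by $(-1)^kv^{k(k+1)}$, up to a factor independent of $k$. So up to a sign and a power of $v$, $Z_N(K_t)$ equals
\[
S_N=\sum_{k=0}^N(-1)^{tk}v^{tk(k+1)}Z_{2k}(D).
\]
By \eqref{degrees}, the highest and lowest exponents of the $k$th term are
\[
a_k=(t+2c)k^2+(t+2s)k\qquad\text{and}\qquad b_k=(t-2c)k^2+(t-2s')k.
\]
The $a_k$ are strictly increasing, so $S_N$ has highest exponent $a_N$.

If $t>2c$, then $b_k>0=b_0$ for all $k\ge1$, because $s'\le c$. So $\spn S_N=a_N$, and \eqref{colored} gives $4q(K_t)\ge t+2c$. This proves (1).

In general, $S_N-S_{N-1}$ has lowest exponent $b_N$, so one of $S_N$ and $S_{N-1}$ has lowest exponent at most $b_N$. Its span is at least $a_{N-1}-b_N=4cN^2+O(N)$. By \eqref{colored}, $q(K_t)\ge c$, which proves (2) and (3).
\end{proof}

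For comparison, taking $N=1$ above gives $\spn\langle K_0\rangle\le12c+4$. So the lower bound on $q(K_0)$ that comes from the bracket polynomial is at most $(3c+1)/4$, while the true value is $c$.

\end{document}
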